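\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{The Spectrum of Cosmic Birefringence Determines\\ the History of the Parity-Odd Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous parity-odd field coupled to electromagnetism rotates the polarization of light by an angle $\beta(k)$. It has been proposed that the frequency dependence of this angle reveals the time dependence of the field. We prove an exact version of this statement, with no adiabatic or weak-coupling approximation. For an open and dense set of smooth histories, $d\beta/dk$ on any frequency band determines the history between emission and observation, up to time reversal, among all smooth histories. Every analytic history with a nonzero net excursion is determined in the same way among analytic ones, for all but countably many couplings and for all sufficiently weak ones. The spectrum of created photons of one helicity determines an analytic history up to reversal with no exceptions. Examples show that neither the reversal ambiguity nor the restriction to generic smooth histories can be removed. The results concern exact data. For a slowly rolling field the chromatic signal is far too small to be seen in the microwave background.
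\end{abstract}

\maketitle

\section{Introduction}

The polarization of the cosmic microwave background (CMB) is one of the most sensitive probes of parity violation that we have. A Chern-Simons interaction of the photon turns the polarization plane during propagation \cite{CFJ,CF,HS}, and this produces parity-odd correlations in the CMB sky \cite{LWK}. Current data hint at such a rotation \cite{MK}. A joint analysis of Planck and ACT gives $\beta=0.277^\circ\pm0.057^\circ$ \cite{Eskilt26}, subject to the calibration of the polarization angles. It is therefore natural to ask how much the rotation can tell us about the field that causes it.

Our starting point is the work of Balaji, Brandenberger and Easson \cite{BBE}. They argued that a time-dependent background makes the rotation depend on frequency, and that this dependence can be inverted to find the evolution of the background. Their inversion formula rests on the adiabatic dispersion relation at first order in the coupling. At that order, however, the angle depends only on the net change of the field and is the same at all frequencies \cite{HS}. Chromatic corrections have since been computed in geometric optics \cite{MV} and for domain walls \cite{Blasi} (see also \cite{Kaloper}), and have been searched for in the data \cite{Eskilt22}. Existing methods for learning the history of the field use the achromatic angle, comparing light emitted at different redshifts \cite{SN,NNK}. To our knowledge, it has remained open whether the exact rotation spectrum from a single source time fixes the history.

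Inverse scattering theory suggests that it should not. The mode equation is a Schr\"odinger equation with an energy-dependent potential, and the known reconstruction theorems use a complex reflection coefficient \cite{JJ} or the Jost function of a half-line problem \cite{KMM}. Likewise, the recent reconstruction of expansion histories from particle production uses both the particle number and a phase \cite{SF}. The transmission amplitude alone does not determine a potential on the line, for either Schr\"odinger \cite{Zworski} or Dirac operators \cite{KM}. The rotation angle appears to contain even less, since it is only the relative phase of two transmission amplitudes.

In this Letter we show that it nevertheless determines a generic history, up to time reversal. Two facts are responsible. First, the two helicities generically share no complex resonance, so that their relative phase fixes both amplitudes. Second, the modulus and the phase of the associated Dirac potential are built from one real function. This constraint removes the ambiguity found in \cite{KM}.

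\section{A general formulation}

We add the term $\mathcal O_\mu A_\nu\tilde F^{\mu\nu}$ to the Maxwell Lagrangian, with $\mathcal O_\mu$ a prescribed homogeneous background in a spatially flat universe. We neglect plasma effects. In conformal time $\eta$, the two helicity modes of comoving wavenumber $k$ obey \cite{CFJ,BBE}
\begin{equation}
u_\pm''+(k^2\mp kp)\,u_\pm=0,\qquad p=\theta'(\eta).
\label{mode}
\end{equation}
For an axion $\phi$ with photon coupling $g$ one has $\theta=g\phi$. For the operators of \cite{BBE}, which involve a second field $H$, one has $p\propto H\phi'^{\,\nu}$.

Light is emitted at $\eta=0$ and observed at $\eta=T$, and $T$ is fixed throughout. A \emph{history} is a real $C^\infty$ function $\theta$ on $[0,T]$, normalized by $\theta(0)=0$. We call it analytic if it is real-analytic on the closed interval. Its net excursion is $\Delta=\theta(T)$, and its \emph{reverse} is
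\begin{equation}
\theta^R(\eta)=\Delta-\theta(T-\eta),\qquad p^R(\eta)=p(T-\eta).
\end{equation}

Write $u_+=f+h$, with $f=\frac12(u_++iu_+'/k)$. The function $f$ is proportional to a helicity component of $\vec E-\hat k\times\vec B$, the forward-moving part of the wave. With $z=-2ik$, Eq.~(\ref{mode}) becomes
\begin{equation}
\begin{pmatrix}f\\h\end{pmatrix}'=G\begin{pmatrix}f\\h\end{pmatrix},\quad
G=\frac z2\,\sigma_3+\frac{ip}2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\label{system}
\end{equation}
Let $M(k;p)$ be the transfer matrix from $0$ to $T$. It has unit determinant, is entire in $k$, and satisfies $\|M\|\le Ce^{T|\mathrm{Im}\,k|}$. Here and below $C$ denotes a constant that may change from line to line. The forward amplitudes of the two helicities are $\alpha_\pm(k)=M_{11}(k;\pm p)$, and the exact rotation angle is
\begin{equation}
\beta(k)=\tfrac12\arg\,[\alpha_+(k)/\alpha_-(k)].
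\label{beta}
\end{equation}

The identities $\sigma_1G(k;p)\sigma_1=G(-k;-p)$ and $G^t=\sigma_3G\sigma_3$ give
\begin{align}
M_{22}(k;\pm p)&=\alpha_\mp(-k),\label{flip}\\
M(k;p^R)&=\sigma_3\,M(k;p)^t\,\sigma_3 .\label{rev}
\end{align}
These hold for complex $p$ as well. By (\ref{rev}), a history and its reverse have the same $\alpha_\pm$. We also define the entire functions
\begin{equation}
N_\pm(k)=\alpha_\pm(k)\,\alpha_\mp(-k)-1 ,
\label{N}
\end{equation}
so that $N_+=M_{12}M_{21}$.

Now let $p$ be real. For real $k$ we have $\bar G=\sigma_1G\sigma_1$, and hence $\overline{\alpha_\pm(k)}=\alpha_\mp(-k)$. Thus $N_\pm=|\alpha_\pm|^2-1$, which is the number of photons per mode created from the vacuum. From (\ref{system}),
\begin{equation}
(|f|^2-|h|^2)'=\mathrm{Re}\,z\,(|f|^2+|h|^2),
\end{equation}
so $|\alpha_\pm|\ge1$ for $\mathrm{Im}\,k\ge0$. The zeros of $\alpha_\pm$ therefore lie in the lower half plane, and we call them \emph{resonances}. At $k=0$ the matrix $G$ is $p$ times a constant nilpotent matrix, so $\alpha_\pm(0)=1\pm i\Delta/2$.

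Let $r(\eta)$ be the ratio $M_{12}/M_{11}$ for the interval $[\eta,T]$. Differentiating the transfer matrix with respect to its initial time gives
\begin{gather}
r'=zr-\frac{ip}{2}(1-r)^2,\qquad r(T)=0,\label{ric}\\
\chi_+\equiv e^{-(zT+i\Delta)/2}\alpha_+=\exp\Big(-\frac i2\int_0^T p\,r\,d\eta\Big).\label{chi}
\end{gather}
We define $\chi_-$ by $p\to-p$, and write $r[p]$ for $r(0)$. By (\ref{rev}), $r[p^R]=-M_{21}/M_{11}$. Hence
\begin{equation}
N_+=-e^{zT+i\Delta}\,\chi_+^2\;r[p]\,r[p^R].
\label{product}
\end{equation}

Equation (\ref{ric}) has the formal solution $\sum_{j\ge1}r_jz^{-j}$, where $r_1=ip/2$ and
\begin{equation}
r_{j+1}=r_j'-ip\,r_j+\frac{ip}2\sum_{l=1}^{j-1}r_l\,r_{j-l}.
\label{rec}
\end{equation}

\begin{lemma}\label{asym}
Let $p$ be smooth, possibly complex. For $\mathrm{Re}\,z\ge0$ and $|z|$ large, $\chi_\pm=1+O(1/|z|)$, and for every $J$
\begin{equation}
r[p]=\sum_{j=1}^J\frac{r_j(0)}{z^j}+O\big(|z|^{-J-1}\big)+O\big(|e^{-zT}/z|\big).
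\label{asy}
\end{equation}
The constants depend only on $J$, $T$ and bounds on finitely many derivatives of $p$.
\end{lemma}

\begin{proof}
The sum $\rho=\sum_{j\le J+1}r_jz^{-j}$ solves the differential equation in (\ref{ric}) up to $O(|z|^{-J-1})$. The difference $\xi=r-\rho$ then obeys
\begin{equation}
\xi'=\big[z+ip-\tfrac{ip}2(r+\rho)\big]\xi+O(|z|^{-J-1}),
\label{xi}
\end{equation}
with $\xi(T)=O(1/|z|)$. Integrate backwards from $T$. As long as $|r|\le1$,
\[
|\xi(\eta)|\le C|z|^{-1}e^{-(T-\eta)\mathrm{Re}\,z}+C|z|^{-J-1}.
\]
For large $|z|$ this keeps $r=O(1/|z|)$ on all of $[0,T]$. Both claims follow, the first from (\ref{chi}).
\end{proof}

\section{Spectral dependence and field history}

In this section we solve the inverse problem. Put $\Theta=\theta-\theta^R$. We call a history \emph{regular} if $p(0)p(T)\neq0$ and all zeros of $\sin\Theta$ on $[0,T/2]$ are simple. Let $\G$ be the set of regular histories with $\sin\Delta\ne0$ whose two helicities share no resonance.

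\begin{theorem}\label{main}
Suppose that two histories $\theta$ and $\tilde\theta$ have the same $d\beta/dk$ on some interval of $k$. Then $\tilde\theta=\theta$ or $\tilde\theta=\theta^R$ in each of the following cases.

(a) $\theta$ belongs to $\G$. The set $\G$ is open and dense among all histories in the $C^\infty$ topology.

(b) Both histories are analytic, $\theta=g\phi$ for a history $\phi$ with $\phi(T)\neq0$, and $g$ lies outside a countable set that depends only on $\phi$. For each $\Delta_0<\pi$, this set has only finitely many points with $|g\phi(T)|\le\Delta_0$. In particular, every sufficiently small $g\ne0$ is allowed.
\end{theorem}

\begin{theorem}\label{photons}
Suppose that $\theta$ and $\tilde\theta$ have the same $N_+$ on some interval of $k$. If $\theta$ is regular, or if both histories are analytic, then $\tilde\theta=\theta$ or $\tilde\theta=\theta^R$.
\end{theorem}

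We prove Theorem~\ref{photons} in the first two subsections and deduce Theorem~\ref{main} in the next two.

\subsection{The field at emission and observation}

Let $c_j$ and $d_j$ be the derivatives of order $j-1$ of $p$ and $p^R$ at $\eta=0$, and put $w=1/z$. For real $z\to+\infty$, Lemma~\ref{asym} gives asymptotic series in $w$,
\[
r[p]\sim\tfrac i2\R[c],\qquad r[p^R]\sim\tfrac i2\R[d].
\]
By (\ref{rec}), $r_j(0)$ is a polynomial with real coefficients in $ic_1,ic_2,\dots$, and the indices in each monomial add up to $j$. Thus
\[
\R=P_1-iP_2-P_3+iP_4+\cdots,
\]
where $P_s$ is real and homogeneous of degree $s$ in the quantities $c_jw^j$. Iterating (\ref{ric}) twice gives
\[
r[p]=\frac i2\int_0^Te^{-z\eta}\,p\,(1-i\theta)\,d\eta+O(p^3).
\]
Since $p\theta=(\theta^2/2)'$, it follows that
\begin{equation}
P_1=\sum_jc_jw^j,\quad P_2=\frac12\sum_{j,l}\binom{j+l}{j}c_jc_l\,w^{j+l}.
\label{P}
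\end{equation}

The product $P_1[c]P_1[d]$ can be refactored in infinitely many ways. The nonlinear terms remove this freedom completely.

\begin{lemma}\label{factor}
Let $c,d,\tilde c,\tilde d$ be nonzero real sequences such that $\R[c]\R[d]=\R[\tilde c]\R[\tilde d]$ as formal series. Then $(\tilde c,\tilde d)=(c,d)$ or $(\tilde c,\tilde d)=(d,c)$.
\end{lemma}

\begin{proof}
Let $c_n$ be the first nonzero entry of $c$. Put $x=c_nw^n$ and $y_j=c_{n+j}w^j/c_n$, so that $y_0=1$. By (\ref{P}), $P_1=x\Pi_1$ and $P_2=x^2\Pi_2$, where
\[
\Pi_1=\sum_{j\ge0}y_j,\qquad \Pi_2=\frac12\sum_{j,l\ge0}B_{jl}\,y_jy_l ,
\]
and $B_{jl}=\binom{2n+j+l}{n+j}$. Write $\ln(\R/x)=L-iY$ with $L$ and $Y$ real. As formal series in $x,y_1,y_2,\dots$,
\[
L=\ln\Pi_1+O(x^2),\qquad Y=x\,\Pi_2/\Pi_1+O(x^3).
\]

Let $\ell_j$ be the term of $L$ proportional to $w^j$. It equals $y_j$ plus a polynomial in $x,y_1,\dots,y_{j-1}$. Therefore $x$ and $L$ determine $c$, and we may use the $\ell_j$ as variables in place of the $y_j$. Up to $O(x^2)$,
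\[
y_m=\ell_m+\frac12\sum_{j+l=m}\ell_j\ell_l+O(\ell^3),\qquad \frac1{\Pi_1}=e^{-\sum_j\ell_j}.
\]
Substituting, we find
\begin{multline}
Y=x\Big[\tfrac12B_{00}+\sum_jb_j\ell_j+\tfrac12\sum_{j,l}D_{jl}\ell_j\ell_l+O(\ell^3)\Big]\\+O(x^3).
\label{Y}
\end{multline}
All coefficients in this series depend only on $n$, and
\begin{align*}
b_j&=B_{j0}-\tfrac12B_{00},\\
D_{jl}&=(B_{jl}-B_{j0})+(B_{j+l,0}-B_{l0})+\tfrac12B_{00}.
\end{align*}
Since $B_{jl}$ increases with each index, all $b_j$ and $D_{jl}$ are positive.

Let $n,m,\tilde n,\tilde m$ be the positions of the first nonzero entries of the four sequences, labelled so that $n\le m$ and $\tilde n\le\tilde m$. The hypothesis says that $n+m=\tilde n+\tilde m$, that $c_nd_m=\tilde c_{\tilde n}\tilde d_{\tilde m}$, and that
\begin{align}
L[c]+L[d]&=L[\tilde c]+L[\tilde d],\label{Lsum}\\
Y[c]+Y[d]&=Y[\tilde c]+Y[\tilde d].\label{Ysum}
\end{align}

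If $n<\tilde n$, then $n<m$. The left side of (\ref{Ysum}) then has a nonzero $w^n$ term, while the right side has none. The case $\tilde n<n$ is symmetric, so $n=\tilde n$ and $m=\tilde m$. The $w^n$ term of (\ref{Ysum}) now gives $c_n=\tilde c_n$ if $n<m$, and $c_n+d_n=\tilde c_n+\tilde d_n$ if $n=m$. The products also agree. After a possible exchange of $\tilde c$ and $\tilde d$, we therefore have $\tilde c_n=c_n$ and $\tilde d_m=d_m$.

By (\ref{Lsum}), we may put
\[
\lambda=L[\tilde c]-L[c]=L[d]-L[\tilde d].
\]
If $\lambda=0$ we are done. Otherwise let $\lambda_jw^j$ be its leading term. By (\ref{Y}), the leading terms of $Y[\tilde c]-Y[c]$ and $Y[d]-Y[\tilde d]$ are
\[
c_n\,b_j^{(n)}\lambda_j\,w^{n+j}\quad\text{and}\quad d_m\,b_j^{(m)}\lambda_j\,w^{m+j}.
\]
By (\ref{Ysum}) they are equal, so $n=m$ and $c_n=d_n$.

All four sequences now have the same $x$, and we can regard $Y$ as one function of $L$. Put $L=L[c]$ and $\mu=L[\tilde d]-L$. Equation (\ref{Ysum}) reads
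\[
Y(L+\lambda+\mu)-Y(L+\lambda)-Y(L+\mu)+Y(L)=0.
\]
Every monomial on the left contains a factor $x$, a factor from $\lambda$ and a factor from $\mu$. If $\mu$ had a leading term $\mu_lw^l$, the left side would begin with $c_nD_{jl}\lambda_j\mu_l\,w^{n+j+l}\neq0$. Hence $\mu=0$, which means $\tilde d=c$ and $\tilde c=d$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{photons}. If both histories vanish there is nothing to prove. Otherwise we may assume that $c$ and $d$ are nonzero, exchanging the two histories in the analytic case if necessary.

Since $N_+$ is entire, $\tilde N_+=N_+$ for all $k$. Hence $|\tilde\chi_+|=|\chi_+|$ on the real axis. In the closed upper half plane both functions have no zeros and tend to $1$ at infinity. The maximum principle, applied to their ratio and its inverse, gives $\tilde\chi_+=\chi_+$. By (\ref{product}),
\[
e^{i\Delta}\,r[p]\,r[p^R]=e^{i\tilde\Delta}\,r[\tilde p]\,r[\tilde p^R].
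\]
The asymptotic series of the left side is nonzero, so $\tilde c$ and $\tilde d$ are nonzero. The leading coefficients of both products of $r$'s are real, so $\tilde\Delta-\Delta\in\pi\mathbb Z$. Moreover, $N_+(0)=\Delta^2/4$ gives $\tilde\Delta=\pm\Delta$.

Suppose that $\tilde\Delta=-\Delta\neq0$. Then $\Delta/2$ is a nonzero multiple of $\pi/4$. Also, $\chi_+(0)=e^{-i\Delta/2}(1+i\Delta/2)$ equals its complex conjugate, so $\tan(\Delta/2)=\Delta/2$. These two conditions are incompatible. Hence $\tilde\Delta=\Delta$ and
\begin{equation}
r[p]\,r[p^R]=r[\tilde p]\,r[\tilde p^R].
\label{equal}
\end{equation}

We now apply Lemma~\ref{factor}. After replacing $\tilde\theta$ by its reverse if necessary, $p$ and $\tilde p$ have the same Taylor series at both ends of the interval. This proves Theorem~\ref{photons} for analytic histories.

\subsection{The field at intermediate times}

For smooth histories we must propagate this agreement inwards. The substitution $r=ie^{i\theta}\varrho$ turns (\ref{ric}) into the Riccati equation of a Dirac operator,
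\begin{equation}
\varrho'=z\varrho-q+\bar q\varrho^2,\qquad q=\tfrac12\,p\,e^{-i\theta}.
\label{dirac}
\end{equation}
Following the idea of Simon's $A$-function \cite{Simon}, we write $\varrho(\eta)=\int_0^\infty K(\eta,v)e^{-zv}dv$ for large real $z$. Extend $q$ by zero beyond $T$, and let $*$ denote convolution in $v$. Then (\ref{dirac}) holds if
\begin{multline}
K(\eta,v)=q(\eta+v)\\-\int_0^v\bar q(\eta+s)\,(K*K)(\eta+s,v-s)\,ds .
\label{K}
\end{multline}
This Volterra equation is solved by iteration. If $|q|\le Q$, the iterates are majorized by a series in $v$ whose Laplace transform solves $\hat m=(Q/z)(1+\hat m^2)$. That transform converges for $|z|>2Q$, so the iteration converges and $K$ is exponentially bounded. Differentiating the iteration shows that $K$ is $C^1$ in $v$ on the triangle $\eta+v\le T$.

Let $\delta$ denote the difference between a quantity with a tilde and the same quantity without one. For $t\le T$ put
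\[
S(t)=\sup_{\eta+v\le t}|\delta K(\eta,v)-\delta q(\eta+v)|.
\]
Subtract the two copies of (\ref{K}). The integral terms containing $\delta\bar q$ are bounded by $C\int_0^t|\delta q|$, and those containing $\delta K$ by $C\int_0^t(|\delta q|+S)$. Gronwall's inequality gives $S(t)\le C\int_0^t|\delta q|$.

Define
\[
I(v)=\int_0^v\big(|\delta p|+|\delta p^R|\big)\,d\eta ,
\]
and let $K_1(v)$ and $K_2(v)$ be the kernels $K(0,v)$ for $p$ and $p^R$. Since $\delta q=\frac12\delta p\,e^{-i\theta}+O(I)$, and likewise for the reversed histories,
\begin{equation}
\begin{split}
\delta K_1&=\tfrac12\,\delta p\;e^{-i\theta}+O(I),\\
\delta K_2&=\tfrac12\,\delta p^R e^{-i\theta^R}+O(I).
\end{split}
\label{dK}
\end{equation}

By uniqueness of the Laplace transform, (\ref{equal}) is equivalent to $\delta K_1*K_2+\delta K_2*\tilde K_1=0$. Differentiate this in $v$, and use $K_2(0)=p(T)/2$ and $\tilde K_1(0)=p(0)/2$. Together with (\ref{dK}), this gives
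\begin{equation}
\big|\,p(T)\,\delta p\;e^{-i\theta}+p(0)\,\delta p^R e^{-i\theta^R}\big|\le CI .
\label{key}
\end{equation}
This is one complex condition on two \emph{real} unknowns. Multiply the expression inside the modulus by $e^{i\theta^R}$ or by $e^{i\theta}$, and take the imaginary part. Since $p(0)p(T)\neq0$, we obtain
\begin{equation}
|\sin\Theta(v)|\;I'(v)\le C\,I(v).
\label{fuchs}
\end{equation}

Let $v_0$ be the largest $v\le T/2$ with $I(v)=0$, and suppose that $v_0<T/2$. Then $I$ vanishes to infinite order at $v_0$. For $v_0=0$ this is the result of the previous subsection. For $v_0>0$ it holds because $\delta p$ and $\delta p^R$ are smooth and vanish to the left of $v_0$.

The zeros of $\sin\Theta$ are simple, so (\ref{fuchs}) gives $(v-v_0)I'\le CI$ just to the right of $v_0$. There the function $I/(v-v_0)^C$ is nonnegative and nonincreasing, and it tends to zero at $v_0$. It therefore vanishes, which contradicts the choice of $v_0$. Hence $I(T/2)=0$, that is, $\tilde p=p$ on all of $[0,T]$. This completes the proof of Theorem~\ref{photons}.

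\subsection{From the rotation to the photon spectrum}

Assume that $c$ and $d$ are nonzero, with first nonzero entries $c_n$ and $d_m$, and that $\alpha_+$ and $\alpha_-$ have no common zero. Let $\tilde\theta$ be any history with the same $d\beta/dk$ on an interval. We show that $\tilde N_+=N_+$.

Put $\Sigma=\chi_+/\chi_-$. By (\ref{beta}) and $\overline{\alpha_\pm(k)}=\alpha_\mp(-k)$,
\begin{equation}
e^{4i\beta(k)}=e^{2i\Delta}\,\Sigma(k)\,\Sigma(-k).
\label{WH}
\end{equation}
The right side is meromorphic in $k$. Since $\beta-\tilde\beta$ is constant on an interval, $\Sigma(k)\Sigma(-k)$ is a constant multiple of $\tilde\Sigma(k)\tilde\Sigma(-k)$ everywhere. The limit of large real $k$ shows that the constant is $1$. Thus
\[
\Sigma(k)/\tilde\Sigma(k)=\tilde\Sigma(-k)/\Sigma(-k).
\]
We now use the standard Wiener-Hopf argument. The left side is holomorphic and bounded in the closed upper half plane, and the right side in the closed lower half plane. By Liouville's theorem and the limit at infinity, $\tilde\Sigma=\Sigma$.

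It follows that
\[
W\equiv\tilde\chi_+/\chi_+=\tilde\chi_-/\chi_-
\]
is entire, since a pole would be a common zero of $\chi_+$ and $\chi_-$. An entire quotient of functions of exponential type is again of exponential type \cite{Levin}. In the closed upper half plane, $W$ is bounded and tends to $1$.

On the negative imaginary axis we use (\ref{N}), (\ref{product}) and Lemma~\ref{asym}. For large $\kappa>0$ they give
\[
|\alpha_+(-i\kappa)|=\frac{|1+N_-(i\kappa)|}{|\alpha_-(i\kappa)|}\ge\frac{e^{\kappa T}}{C\kappa^{n+m}} .
\]
Since $|\tilde\alpha_+(-i\kappa)|\le Ce^{\kappa T}$, we have $W(-i\kappa)=O(\kappa^{n+m})$. Apply the Phragm\'en-Lindel\"of theorem \cite{Levin} to $W/(k-i)^{n+m}$ in the two lower quadrants. It shows that $W$ is polynomially bounded in the whole plane. So $W$ is a polynomial, and its limit in the upper half plane forces $W=1$.

Therefore $\tilde N_+=N_+$. By Theorem~\ref{photons}, this proves the uniqueness statement in Theorem~\ref{main}(a). It also proves (b) for every $g\neq0$ at which no resonance is shared.

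\subsection{Shared resonances are exceptional}

It remains to show that the helicities rarely share a resonance. For this purpose we let the coupling be complex.

\begin{lemma}\label{coprime}
Let $\phi$ be a history with $\Delta_\phi=\phi(T)\ne0$, and suppose that $\phi'$ does not vanish to infinite order at either end. Let $U$ be the complex plane with the nonzero multiples of $\pi/\Delta_\phi$ removed. Then the set of $g\in U$ for which the amplitudes $\alpha_\pm$ of $\theta=g\phi$ have a common zero has no accumulation point in $U$.
\end{lemma}

\begin{proof}
Let $c_n$ and $d_m$ be the first nonzero end-point coefficients of $\phi'$. Fix $g_0>0$ and let $|g|\le g_0$. By Lemma~\ref{asym}, a common zero of large modulus has the form $-k$ with $\mathrm{Re}\,z\ge0$. By (\ref{N}), it satisfies $N_+(k)=N_-(k)=-1$.

Put $\epsilon=|e^{-zT}|\le1$. Equations (\ref{product}) and (\ref{asy}) give
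\[
\epsilon\le C\big(|z|^{-n}+\epsilon/|z|\big)\big(|z|^{-m}+\epsilon/|z|\big).
\]
For large $|z|$ this implies $\epsilon\le C|z|^{-n-m}$. At this value of $z$, the last error term in (\ref{asy}) is therefore $O(|z|^{-n-m-1})$. Consequently, for every coupling $\gamma$ with $|\gamma|\le g_0$,
\[
\Phi(\gamma)\equiv\frac{4z^{n+m}e^{-zT}}{c_nd_m}\,N_+(k;\gamma)=\gamma^2e^{i\gamma\Delta_\phi}+O(1/|z|),
\]
uniformly in $\gamma$.

The function $\Phi$ is entire. It is $O(\gamma^2)$ at the origin, because $M_{12}$ and $M_{21}$ vanish at $\gamma=0$. The odd part of the error term thus vanishes to third order, and the Schwarz lemma bounds it by $C|\gamma|^3/|z|$. The condition $N_+=N_-$ reads $\Phi(g)=\Phi(-g)$. For $g\ne0$ it gives
\begin{equation}
|z|\le C\,\big|g/\sin(g\Delta_\phi)\big| .
\label{bound}
\end{equation}
At $g=0$ we have $\alpha_\pm=e^{-ikT}$, and there are no zeros.

The common zeros are therefore bounded uniformly on compact subsets of $U$. In other words, the analytic set $\{\alpha_+=\alpha_-=0\}\subset\mathbb C\times U$ projects properly to $U$. Remmert's theorem states that the image of an analytic set under a proper holomorphic map is analytic \cite{GR}. Here the image omits $g=0$, and $U$ is connected. So the image has no accumulation point in $U$.
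\end{proof}

This proves Theorem~\ref{main}(b). The excluded couplings are the real points of the set in Lemma~\ref{coprime}, together with the multiples of $\pi/\Delta_\phi$.

To see that $\G$ is open, note that regularity and $\sin\Delta\ne0$ are open conditions. Near a history in $\G$, the argument leading to (\ref{bound}), with $n=m=g=1$, confines all common zeros to one fixed disc. The absence of common zeros in a closed disc is also an open condition.

To see that $\G$ is dense, first perturb a given history so that $p(0)p(T)\neq0$, $p(0)\ne p(T)$ and $\sin\Delta\neq0$. The zero of $\sin\Theta$ at $\eta=0$ is then simple. Next add $s\,\eta(T-\eta)$ to $\theta$, which adds $2s\,\eta(T-\eta)$ to $\Theta$. By Sard's theorem, the result is regular for almost every small $s$. Finally, by Lemma~\ref{coprime}, multiplication by a suitable real $g$ close to $1$ removes any shared resonance. This completes the proof of Theorem~\ref{main}.

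\subsection{What cannot be recovered}

The reversal ambiguity is unavoidable, by (\ref{rev}). It is removed by one further measurement, namely the achromatic rotation of a source at any time $\eta_*$ with $\Theta(\eta_*)\ne0$.

The condition $\phi(T)\neq0$ in Theorem~\ref{main}(b) cannot be dropped. If $\theta(T-\eta)=\theta(\eta)$, then $p^R=-p$. Hence $\alpha_+=\alpha_-$, and $\beta$ vanishes identically at every coupling.

Uniqueness also fails for some smooth histories, even monotone and arbitrarily weak ones. The following construction is modelled on the homometric structures of crystallography \cite{Patterson}. Take an asymmetric pulse $p$ that is positive inside an interval and vanishes to infinite order at its ends. Let $P$ be its transfer matrix. By (\ref{rev}), the reversed pulse has the transfer matrix
\[
VPV^{-1},\qquad V=\mathrm{diag}(-P_{21},P_{12}).
\]
The matrix $V$ is invertible at $k=0$, and hence for all but a discrete set of $k$.

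Form a history from three copies of the pulse, separated by two pauses of unequal length. Form a second history by reversing each pulse in place. The transfer matrices of the pauses are diagonal and commute with $V$. The two total transfer matrices are thus conjugate by $V$ and have the same diagonal entries. So the two histories have the same $\beta$ and $N_\pm$ at all frequencies, although neither is the reverse of the other.

\section{Axion and two-field models}

We now apply the theorems to specific backgrounds. Suppose that the scale factor $a(\eta)$ and the scalar potential are analytic. Every homogeneous solution of the field equations on $[0,T]$ is then analytic. Theorem~\ref{main}(b) therefore covers rolling and oscillating axions, and sums of several axions, whenever the net excursion is nonzero.

It also covers the string-motivated coupling $\mathcal O_\mu\propto H\partial_\mu\sigma$ of \cite{BBE}, where $H$ and $\sigma$ are massless. With Hubble friction included, both fields are linear in $\tau=\int_0^\eta d\eta/a^2$, so $\theta$ is a quadratic polynomial in $\tau$. Only the product $H\sigma'$ enters (\ref{mode}). The theorem recovers this product, and no optical measurement can separate its two factors.

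In many models the competing history need not be analytic. Suppose that $p$ is strictly monotone and nowhere zero, and that $|\Delta|<\pi$. Then $\Theta'=p-p^R$ keeps one sign on $[0,T/2)$, and $|\Theta|<|\Delta|$. Such a history is regular. By Lemma~\ref{coprime}, it lies in $\G$ for all but finitely many couplings with $|\Delta|\le\Delta_0<\pi$. An example is a massless axion in an expanding universe, for which $p\propto a^{-2}$.

The first steps of the inversion are easy to display. When no resonance is shared, (\ref{WH}) shows that the zeros of $e^{4i\beta}$ in the lower half plane are those of $\chi_+$, and its poles there are those of $\chi_-$. These fix $\chi_\pm$, and hence $N_+$ and $\Delta$. Write $p_0=p(0)$ and $p_T=p(T)$, and assume that both are nonzero. For real $z\to+\infty$, (\ref{product}) and (\ref{rec}) give
\begin{multline}
\frac{4z^2e^{-zT-i\Delta}N_+}{\chi_+^2}=p_0p_T\bigg[1+\frac1z\Big(\frac{p_0'}{p_0}-\frac{p_T'}{p_T}\Big)\\-\frac iz\,(p_0+p_T)+O(z^{-2})\bigg].
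\end{multline}
The first two coefficients yield the product and the sum of $p_0$ and $p_T$. In the worked example of \cite{BBE}, $p$ is linear in $\eta$, so these two numbers already give the whole history up to reversal.

Equation (\ref{mode}) also describes light at normal incidence on a static planar axion profile \cite{Kaloper}. In that case $\eta$ is the depth and $k$ is the frequency. The transmission amplitudes are $1/\alpha_\pm$, and the reflectances are $N_\pm/(1+N_\pm)$. Both theorems thus apply to a wall or slab of finite thickness. They recover its profile, up to reversal, from the rotation in transmission or from the reflectance of one circular polarization.

\section{$T$--$B$ cross correlation and spectral shape}

A rotation of the CMB polarization generates $C_\ell^{TB}=C_\ell^{TE}\sin2\beta$, where $C_\ell^{TE}$ is the unrotated spectrum, and an $EB$ correlation proportional to $\sin4\beta$ \cite{LWK,MK}. These spectra leave a discrete ambiguity in $\beta$ \cite{Naokawa}. They also cannot distinguish $\beta$ from a miscalibration of the detector angle \cite{MK}. Theorem~\ref{main} uses only $d\beta/dk$, so it is unaffected by the discrete ambiguity or by a frequency-independent miscalibration. Even the achromatic angle $\Delta/2$ is encoded in the chromatic part.

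Let us find the shape of that part at high frequency. From (\ref{rec}), $r_2=(ip'+p^2)/2$. From (\ref{xi}),
\[
\xi=-\frac{ip_T}{2z}\,e^{-z(T-\eta)-i(\Delta-\theta)}+O(z^{-2}).
\]
Insert $r=\rho+\xi$ in (\ref{chi}), and integrate the $\xi$ term by parts using (\ref{xi}). This gives
\begin{multline*}
\ln\chi_+=\frac1{4z}\int_0^T\! p^2d\eta-\frac1{z^2}\bigg[\frac{p_0^2+p_T^2}8+\frac i4\int_0^T\! p^3d\eta\\-\frac{p_0p_T}4\,e^{-zT-i\Delta}\bigg]+O(z^{-3}).
\end{multline*}
Taking the part odd in $p$, we obtain
\begin{multline}
\beta=\frac\Delta2+\frac1{16k^2}\bigg[\int_0^Tp^3d\eta+p_0p_T\sin\Delta\,\cos2kT\bigg]\\+O(k^{-3}).
\label{shape}
\end{multline}
The integral agrees with the geometric-optics dispersion relation of \cite{MV}. The oscillating term correlates the two ends of the interval and is absent from geometric optics. Both terms fall as $k^{-2}$, like Faraday rotation. In particular, the growth with frequency suggested in \cite{BBE} does not occur at high frequency.

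Equation (\ref{shape}) also shows the practical limits of our result. For a field that rolls on the time scale $T$, the chromatic part is of order $\Delta^3/(kT)^2$. For the CMB, $\Delta\sim10^{-2}$ and $kT\sim10^{30}$, so it is of order $10^{-66}$. Plasma corrections \cite{MV} are far larger. We have also treated emission as instantaneous, and the analytic continuation from a finite band is unstable to noise. For a slowly rolling field, our theorems are therefore statements of principle. The suppression by $kT$ is absent for short episodes or thin layers with $kT\lesssim1$.

\section{Summary}

We have shown that the frequency dependence of cosmic birefringence contains the entire history of a generic homogeneous parity-odd background. The differential rotation on any band determines an open and dense set of smooth histories, up to time reversal. It also determines every analytic history with a nonzero net excursion, apart from countably many values of the coupling. The photon spectrum of one helicity determines analytic histories up to reversal at every coupling. This turns the proposal of \cite{BBE} into a theorem, and it does so without the reflection phase that inverse scattering on the line normally requires.

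We do not know whether uniqueness actually fails at any of the nonzero exceptional couplings, and we have given no stability estimate. Extending the analysis to a plasma and to a last scattering surface of finite thickness remains to be done.

\begin{thebibliography}{99}
\bibitem{CFJ} S.~M.~Carroll, G.~B.~Field and R.~Jackiw, Phys. Rev. D {\bf 41}, 1231 (1990).
\bibitem{CF} S.~M.~Carroll and G.~B.~Field, Phys. Rev. D {\bf 43}, 3789 (1991).
\bibitem{HS} D.~Harari and P.~Sikivie, Phys. Lett. B {\bf 289}, 67 (1992).
\bibitem{LWK} A.~Lue, L.~Wang and M.~Kamionkowski, Phys. Rev. Lett. {\bf 83}, 1506 (1999).
\bibitem{MK} Y.~Minami and E.~Komatsu, Phys. Rev. Lett. {\bf 125}, 221301 (2020).
\bibitem{Eskilt26} J.~R.~Eskilt, arXiv:2608.06480.
\bibitem{BBE} K.~R.~S.~Balaji, R.~H.~Brandenberger and D.~A.~Easson, arXiv:hep-th/0310368.
\bibitem{MV} J.~I.~McDonald and L.~B.~Ventura, arXiv:1911.10221.
\bibitem{Blasi} S.~Blasi, arXiv:2412.15085.
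\bibitem{Kaloper} N.~Kaloper, arXiv:2605.11065.
\bibitem{Eskilt22} J.~R.~Eskilt, Astron. Astrophys. {\bf 662}, A10 (2022).
\bibitem{SN} B.~D.~Sherwin and T.~Namikawa, arXiv:2108.09287.
\bibitem{NNK} H.~Nakatsuka, T.~Namikawa and E.~Komatsu, arXiv:2203.08560.
\bibitem{JJ} M.~Jaulent and C.~Jean, Ann. Inst. H. Poincar\'e A {\bf 25}, 105 (1976).
\bibitem{KMM} E.~Korotyaev, A.~Mantile and D.~Mokeev, arXiv:2307.14438.
\bibitem{SF} C.~F.~Schmidt and S.~Floerchinger, arXiv:2611.13871.
\bibitem{Zworski} M.~Zworski, SIAM J. Math. Anal. {\bf 32}, 1324 (2001).
\bibitem{KM} E.~Korotyaev and D.~Mokeev, arXiv:2009.07031.
\bibitem{Simon} B.~Simon, Ann. Math. {\bf 150}, 1029 (1999).
\bibitem{Levin} B.~Ya.~Levin, \emph{Lectures on Entire Functions} (American Mathematical Society, 1996).
\bibitem{GR} R.~C.~Gunning and H.~Rossi, \emph{Analytic Functions of Several Complex Variables} (Prentice-Hall, 1965).
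\bibitem{Patterson} A.~L.~Patterson, Phys. Rev. {\bf 65}, 195 (1944).
\bibitem{Naokawa} F.~Naokawa \emph{et al.}, arXiv:2405.15538.
\end{thebibliography}

\end{document}
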